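\documentclass[12pt]{amsproc}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{hypothesis}[theorem]{\sc Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Partial coverings by cosets]
{On compact groups with most commutators covered by countably many cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a multilinear commutator in $n\ge2$ variables, and let $\C$ be a class of groups closed under subgroups and finite products of normal subgroups. We prove that if a random $w$-value of a compact group $G$ lies in a given countable union of cosets of $\C$-subgroups with probability greater than $1-3/2^n$, then $w(G)$ is virtually-$\C$. The bound is sharp for every $n$. This strengthens a theorem of Detomi, Morigi and Shumyatsky, in which $G$ is profinite and all values are covered.

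We also show that their theorem does not extend to arbitrary words. There is a profinite group in which $[[x,y,y],[x,y]]$ has countably many values and infinite verbal subgroup. Thus the Strong Conciseness Conjecture is false.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of B.H. Neumann \cite{neumann}, if finitely many cosets of subgroups cover a group, then one of the subgroups has finite index. For compact groups the Baire category theorem gives the same conclusion for countably many cosets of closed subgroups. In either case the group virtually inherits the properties of the covering subgroups.

The verbal form of this question concerns a word $w=w(x_1,\dots,x_n)$. One covers only the $w$-values of a group $G$ and asks what follows for the subgroup $w(G)$ which they generate. In this article compact groups are Hausdorff, subgroups are closed, and generation is topological. We write $\mu$ for normalized Haar measure and put $\Prob(w\in X)=\mu\{\mathbf g\in G^n\mid w(\mathbf g)\in X\}$.

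Detomi, Morigi and Shumyatsky \cite{DMS-cosets} considered classes $\C$ closed under subgroups, quotients and finite products of normal subgroups. Examples are the finite, nilpotent, pronilpotent, locally nilpotent, soluble and torsion groups, and the groups of finite rank. They proved that if $w$ is a multilinear commutator and all $w$-values of a profinite group $G$ lie in countably many cosets of $\C$-subgroups, then $w(G)$ is virtually-$\C$. This contains results of \cite{DMS1,DMS-concise}. For the class of finite groups, Detomi, Klopsch and Shumyatsky \cite{DKS} went further: $w(G)$ is finite whenever $w$ has fewer than $2^{\aleph_0}$ values.

We show that it suffices to cover a fixed proportion of the values, and we find the best proportion in terms of $n$.

\begin{theorem}\label{main}
Let $\C$ be a class of compact groups closed under subgroups and finite products of normal subgroups. Let $w$ be a multilinear commutator in $n\geq2$ variables and $G$ a compact group. Then $w(G)$ is virtually-$\C$ if and only if there is a union $X$ of countably many cosets of $\C$-subgroups of $G$ such that
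\[
\Prob(w\in X)>1-\frac{3}{2^n}.
\]
For every $n$, the statement becomes false if equality is allowed.
\end{theorem}

Closure under quotients is not needed. For $n=1$ any positive probability suffices, because a subgroup of positive measure is open. Theorem \ref{main} also contains the result of \cite{DKS} just quoted. Indeed, a compact space of cardinality less than $2^{\aleph_0}$ has no non-empty perfect subset, so every Radon measure on it is concentrated on a countable set \cite{rudin}.

The proof yields the following information about a single coset.

\begin{theorem}\label{gap}
Let $w$ be a multilinear commutator in $n\ge2$ variables, $V$ a subgroup of a compact group $G$, and $g\in G$.
\begin{enumerate}
\item If $\Prob(w\in gV)>1-3/2^{n+1}$, then $w(G)\le V$.
\item If $\Prob(w\in gV)>0$, then $w(U)\le V$ for some open normal subgroup $U$ of $G$.
\end{enumerate}
\end{theorem}

Take $gV=\{1\}$. For $w=[x_1,\dots,x_n]$, part (1) is the known extension of the $5/8$ theorem \cite{ERL}. For $[[x_1,x_2],[x_3,x_4]]$, a non-explicit bound for all finite groups was obtained in \cite{DJMN}. Part (2) was known for $[x_1,\dots,x_n]$ in profinite groups, and it answers the question for compact groups studied in \cite{ASM}.

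It is natural to ask whether the theorem of \cite{DMS-cosets} holds for every word. For the class of finite groups this was conjectured in \cite{DMS-concise}. The Strong Conciseness Conjecture of \cite{DKS} asserts more, namely that $w(G)$ is finite whenever a word $w$ has fewer than $2^{\aleph_0}$ values in a profinite group $G$. Positive results can be found in \cite{DKS,HZ,Sh}. We show that both conjectures are false.

\begin{theorem}\label{counter}
Let $v=[[x,y,y],[x,y]]$.
\begin{enumerate}
\item For every $k\ge1$ there is a finite group in which $v$ is not a law and $\Prob(v=1)\geq1-2^{-k}$.
\item There is a soluble profinite group $G$ in which $v$ has only countably many values, while $v(U)$ is not finitely generated for any open subgroup $U$ of $G$.
\end{enumerate}
\end{theorem}

Part (1) answers negatively the question whether every word admits a probability gap in finite groups (see \cite{dixon}). Part (2) also refutes the two weaker conjectures \cite[Conjectures 1.5 and 1.6]{DKS}. In Section \ref{sec:other} we give a finitely generated counterexample, and counterexamples for each of the classes listed above. In Section \ref{sec:uncountable} we show that ZFC does not decide whether ``countably many'' can be replaced by ``fewer than $2^{\aleph_0}$'' in the theorem of \cite{DMS-cosets}. We do not settle whether a word with \emph{finitely} many values in a profinite group has finite verbal subgroup. Nor do we find the best constant in Theorem \ref{main} for each individual word.

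We close with some comments on the methods. As in \cite{DMS-cosets}, we look for products of open cosets which $w$ maps into a single covering coset. The Baire theorem and the commutator calculus are replaced by a spectral gap for the distribution of $w$ on such a product, proved by Clifford theory. The last step uses the easy half of Kesten's amenability criterion. The groups in Theorem \ref{counter} exploit a cancellation in characteristic $2$, of a kind that goes back to the work of Vaughan-Lee \cite{VL} and Kleiman \cite{kleiman} on varieties.

\section{Preliminary results}\label{sec:prelim}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and commutators are left-normed. The \emph{multilinear commutators} are the words obtained from single variables by repeatedly forming $[w_1,w_2]$, where $w_1$ and $w_2$ have no variable in common. A compact group is \emph{virtually-$\C$} if it has an open normal $\C$-subgroup.

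Representations are continuous and unitary, and they act on the right. For a $d\times d$ matrix $R$, we let $\tr R$ be the trace divided by $d$, and $\|R\|^2=\tr(R^*R)$. A random element of a compact group, or of a coset, is distributed according to Haar measure. The symbol $\E$ denotes expectation.

Throughout this section $U$ is an open normal subgroup of a compact group $G$. A \emph{$U$-box} is a set $\ba U^n=a_1U\times\dots\times a_nU$. Given a word $w$ and a box, we put
\[
\Delta=w(\ba)^{-1}w(\ba\bh)\in U,
\]
where $\bh$ is random in $U^n$. Let $D=D_w(\ba U^n)$ be the subgroup generated by all values of $\Delta$. Equivalently, $D$ is generated by the elements $z^{-1}z'$ with $z,z'\in w(\ba U^n)$. Thus $D$ depends only on the box, $D\le w(G)$, and $D=w(G)$ if $U=G$.

Conjugation by $U$ preserves the box and its measure. Hence $D$ is normal in $U$ and $[w(\ba),U]\le D$. Let $\theta$ be an irreducible representation of $U$ and put $M=\E\,\theta(\Delta)$. If $Z,Z'$ are independent copies of $w(\ba\bh)$, then $M^*M=\E\,\theta(Z^{-1}Z')$ commutes with $\theta(U)$, and so it is scalar. Therefore
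\begin{equation}\label{polar}
M=\|M\|\,T\quad\text{for some unitary matrix }T,
\end{equation}
and $\|M\|$ depends only on the box and on $\theta$.

Let $0<\kappa\le1$. We say that $w$ has \emph{gap $\kappa$} on the box if $\|\E\,\theta(\Delta)\|\le1-\kappa$ for every irreducible representation $\theta$ of $U$ that is non-trivial on $D$.

\begin{lemma}\label{compare}
Suppose that $w$ has gap $\kappa$ on a $U$-box, and let $\bar\Delta$ be a random element of $D$. For every representation $\pi$ of $U$ on a Hilbert space, and all vectors $\xi,\eta$, we have
\[
\E\|\xi\pi(\Delta)-\eta\|^2\ge\kappa\,\E\|\xi\pi(\bar\Delta)-\eta\|^2.
\]
\end{lemma}

\begin{proof}
Both sides are additive over orthogonal sums, so we may assume that $\pi$ is irreducible. If $\pi$ is trivial on $D$, the two expectations are equal. Otherwise the normal subgroup $D$ fixes no non-zero vector, and the expectation on the right is $\|\xi\|^2+\|\eta\|^2$. By \eqref{polar}, the left side is at least
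\[
\|\xi\|^2+\|\eta\|^2-2(1-\kappa)\|\xi\|\|\eta\|\geq\kappa(\|\xi\|^2+\|\eta\|^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{clifford}
Let $A,B$ be normal subgroups of $U$, and let $x_0\in G$ satisfy $[x_0,U]\le A$. Let $\theta$ be an irreducible representation of $U$ such that $\theta([x_0a,b])\ne I$ for some $a\in A$ and $b\in B$. Then, for independent random $a\in A$ and $b\in B$, we have $\E\,\theta([x_0a,b])=\lambda I$ with $|\lambda|\le 2^{-1/2}$. If $x_0=1$, then $|\lambda|\le1/2$.
\end{lemma}

\begin{proof}
The hypothesis implies that $x_0$ normalizes $A$ and that the coset $x_0A$ is invariant under conjugation by $U$. So the expectation is a scalar $\lambda I$, by Schur's lemma. We have
\[
[x_0a,b]=a^{-1}[x_0,b]a^b\in A.
\]
Choose an irreducible constituent $\psi$ of $\theta|_A$, of degree $d$, such that $\psi([x_0a,b])$ is not identically $I$. Put $\sigma(b)=\psi([x_0,b])$. Then
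\[
\lambda I=\E_b\,\E_a\,\psi(a)^{-1}\sigma(b)\psi(a^b).
\]
The inner expectation vanishes unless $b$ stabilizes the equivalence class of $\psi$. If the stabilizer is a proper subgroup of $B$, it has measure at most $1/2$, and $|\lambda|\le1/2$.

Assume now that for each $b\in B$ there is a unitary matrix $R_b$ with $\psi(a^b)=R_b^{-1}\psi(a)R_b$ for all $a\in A$. The inner expectation equals $\tr(\sigma(b)R_b^{-1})R_b$. Put $\beta=\E|\tr R_b|^2$. Taking traces, we obtain $|\lambda|\le\beta^{1/2}$, and $\lambda=\beta$ if $x_0=1$.

The group $AB$ acts on $L=M_d(\mathbb C)$, which is spanned by $\psi(A)$, by the automorphisms $\psi(a)\mapsto\psi(a^g)$. The character of this action at $b\in B$ is $d^2|\tr R_b|^2$. Hence $\beta=d^{-2}\dim L^B$, where $L^B$ is the unital $*$-subalgebra of $B$-fixed points. Since $A$ normalizes $B$, conjugation by $\psi(A)$ preserves $L^B$. Since $\psi$ is irreducible, it permutes the minimal central idempotents of $L^B$ transitively. Thus $L^B\cong M_r(\mathbb C)^k$ and $d=krm$ for some positive integers $k,r,m$. It follows that $\beta=1/(km^2)$, and we are done unless $L^B=L$.

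So suppose that $\psi(a^b)=\psi(a)$ for all $a\in A$ and $b\in B$. Then
\[
\psi([x_0a,b])=\psi(a)^{-1}\sigma(b)\psi(a),\qquad \sigma(bb')=\sigma(b')\sigma(b).
\]
Thus $\sigma(B)$ is a compact group, non-trivial by the choice of $\psi$, and $\E\,\sigma(b)$ is the projection onto its fixed space. Let $a\in A$ and $c=[x_0,a]$. From $[x_0,b]^a=[x_0c,b^a]$ we get
\[
\psi(a)^{-1}\sigma(b)\psi(a)=\psi(c)^{-1}\sigma(b^a)\psi(c).
\]
Hence $\psi(ac^{-1})$ normalizes $\sigma(B)$. As $ac^{-1}=a^{x_0}$ runs over $A$, the fixed space of $\sigma(B)$ is a proper $\psi(A)$-invariant subspace. It is therefore zero, and $\lambda=0$.
\end{proof}

The next lemma is the inductive step.

\begin{lemma}\label{step}
Let $w_1,w_2$ be words in disjoint sets of variables, having gaps $\kappa_1,\kappa_2$ on two $U$-boxes. Then $w=[w_1,w_2]$ has gap $\kappa_1\kappa_2/7$ on the product of the boxes. If $U=G$, it has gap $\kappa_1\kappa_2/2$.
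\end{lemma}

\begin{proof}
Choose base points in the two boxes, taking all coordinates equal to $1$ if $U=G$. Let $x_0,y_0$ be the values of $w_1,w_2$ at these points, and put $z_0=[x_0,y_0]$. Let $\Delta_1,\Delta_2$ be the corresponding independent random elements, and let $A,B$ be the subgroups generated by their values.

Let $\theta$ be an irreducible representation of $U$ which is non-trivial on the subgroup $D$ associated with $w$. For $s,t\in U$ put
\[
F(s,t)=\theta(z_0^{-1}[x_0s,y_0t]).
\]
Then $\theta(\Delta)=F(\Delta_1,\Delta_2)$, so $F$ is not constant on $A\times B$. The standard commutator identities give
\[
F(s,t)=\theta(s^{z_0})^{-1}F(1,t)\,\theta(s^{y_0t})
=\theta(t^{x_0sz_0})^{-1}F(s,1)\,\theta(t).
\]
Thus, when either variable is fixed, $F$ is the orbit map of a unitary representation of $U$ on the space of matrices.

Write $M=\E\,\theta(\Delta)=\|M\|T$ as in \eqref{polar}. Let $a\in A$ and $b\in B$ be independent and random, and put $\bar M=\E F(a,b)$. Applying Lemma \ref{compare} to each variable in turn, we obtain
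\begin{align*}
2(1-\|M\|)&=\E\|F(\Delta_1,\Delta_2)-T\|^2\\
&\geq\kappa_1\kappa_2\,\E\|F(a,b)-T\|^2\geq2\kappa_1\kappa_2(1-\|\bar M\|).
\end{align*}
If $U=G$, then $F(a,b)=\theta([a,b])$, and $\|\bar M\|\le1/2$ by Lemma \ref{clifford}. It remains to show that $\|\bar M\|\le6/7$ in general.

The adjoint of $F$ is the function associated in the same way with $[w_2,w_1]$ and the representation $u\mapsto\theta(u^{z_0})$. So by symmetry we may assume that $F(a,\cdot)$ is non-constant on $B$ for some $a\in A$. Put $x=x_0a$ and $y=y_0b$, and let $b'$ be a further independent random element of $B$. Then $F(a,b)^{-1}F(a,bb')=\theta([x^y,b'])$, and this is not identically $I$. By convexity,
\[
\|\bar M\|^2\le\E_a\|\E_bF(a,b)\|^2=\E\tr\theta([x^y,b']).
\]
For every fixed $b$, the element $x^y$ is random in the $U$-invariant coset $x_0^{y_0}A^{y_0}$. Lemma \ref{clifford}, applied to $x_0^{y_0}$, $A^{y_0}$ and $B$, now gives $\|\bar M\|\le2^{-1/4}<6/7$.
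\end{proof}

\begin{proposition}\label{spectral}
A multilinear commutator in $n$ variables has gap $7^{1-n}$ on every box. If $n\geq2$, it has gap $3/2^n$ on $G^n$.
\end{proposition}

\begin{proof}
For $n=1$ the element $\Delta$ is random in $U$, so the gap is $1$. By Lemma \ref{step} and induction, we get gap $7^{1-n}$ on every box and gap $2^{1-n}$ on $G^n$.

For an irreducible representation $\theta$ of $G$ of degree $d$, the formula of Frobenius gives $\E\,\theta([x_1,x_2])=d^{-2}I$. If $\theta$ is non-trivial on $G'$, then $d\ge2$. So $[x_1,x_2]$ has gap $3/4$ on $G^2$. If $n\geq3$, write $w=[w_1,w_2]$, where $w_i$ involves $n_i$ variables and, say, $n_1\geq2$. Induction and Lemma \ref{step} give the gap $3\cdot2^{-n_1}\cdot2^{1-n_2}/2=3/2^n$.
\end{proof}

\section{Proof of the main theorem}

We begin with a lemma valid for any word.

\begin{lemma}\label{onebox}
Suppose that $w$ has gap $\kappa$ on a $U$-box, and let $gV$ be a coset of a subgroup of $G$. If $w$ does not map the box into $gV$, then the points of the box with $w$-value outside $gV$ have relative measure at least $\kappa/2$.
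\end{lemma}

\begin{proof}
We may assume that the base point satisfies $w(\ba)\in gV$. Then $V\cap D\neq D$, and we must show that $\Prob(\Delta\notin V)\geq\kappa/2$. The regular representation $\pi$ of $U$ contains a vector fixed by $V\cap D$ but not by $D$. Subtracting its projection onto the $D$-fixed vectors and normalizing, we get a unit vector $\xi$ fixed by $V\cap D$ and orthogonal to all $D$-fixed vectors. By Lemma \ref{compare},
\[
4\,\Prob(\Delta\notin V)\geq\E\|\xi\pi(\Delta)-\xi\|^2\geq2\kappa.\qedhere
\]
\end{proof}

By Proposition \ref{spectral}, a multilinear commutator in $n\ge2$ variables satisfies the following hypothesis with $\kappa=3/2^n$. Nothing else about $w$ will be used in proving the equivalence in Theorem \ref{main}.

\begin{hypothesis}\label{hyp}
The word $w=w(x_1,\dots,x_n)$ and the numbers $\kappa_0,\kappa>0$ are such that, in every compact group $G$, the word $w$ has gap $\kappa_0$ on every box and gap $\kappa$ on $G^n$.
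\end{hypothesis}

\begin{lemma}\label{boxes}
Assume Hypothesis \ref{hyp}. Let $gV$ be a coset of a subgroup of $G$, let $Y=w^{-1}(gV)\subseteq G^n$, and let $\epsilon>0$. There is an open normal subgroup $U$ of $G$ such that the $U$-boxes contained in $Y$ have total measure greater than $\mu(Y)-\epsilon$.
\end{lemma}

\begin{proof}
Let $K$ run over the normal subgroups of $G$ for which $G/K$ is a Lie group. By the Peter--Weyl theorem, the closed sets $Y_K=w^{-1}(gVK)$ form a downward directed family with intersection $Y$. By compactness and regularity of $\mu$, we can choose $K$ with $\mu(Y_K\setminus Y)<\epsilon\kappa_0/2$.

Let $U/K$ be the identity component of $G/K$. The word map of $G/K$ is real analytic, and $gVK/K$ is a closed analytic submanifold. So its preimage meets each connected component of $(G/K)^n$ either in the whole component or in a null set. Hence $Y_K$ differs by a null set from the union $Y'$ of the $U$-boxes which it contains. (If $G$ is profinite, then simply $U=K$ and $Y'=Y_K$.)

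By Lemma \ref{onebox}, the boxes in $Y'$ that are not contained in $Y$ have total measure at most $(2/\kappa_0)\,\mu(Y'\setminus Y)<\epsilon$. Since $\mu(Y')\geq\mu(Y)$, the result follows.
\end{proof}

\begin{lemma}\label{atoms}
Assume Hypothesis \ref{hyp}. If $\Prob(w\in S)>1-\kappa$ for some finite subset $S$ of $G$, then $w(G)$ is finite.
\end{lemma}

\begin{proof}
Suppose that $W=w(G)$ is infinite. We may assume that $\Prob(w=s)>0$ for every $s\in S$. Then $S\subseteq W$. Since conjugate elements have equal probability, each $s\in S$ has only finitely many conjugates. So the abstract group $\Gamma$ generated by $S$ is central-by-finite, and hence amenable. Given $0<\epsilon<1$, choose a non-empty finite set $\Phi\subseteq\Gamma$ with $|\Phi s\cap\Phi|\geq(1-\epsilon)|\Phi|$ for all $s\in S$.

Finite sets are null for the Haar measure of $W$. So there is an open neighbourhood $O$ of $1$ in $G$ such that the sets $O\phi$, for $\phi\in\Phi$, are disjoint and $W\cap\Phi^{-1}O^{-1}O\Phi$ has measure less than $\epsilon$ in $W$. Put
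\[
f(g)=\frac{\mu(O\Phi g\cap O\Phi)}{\mu(O\Phi)}\qquad(g\in G).
\]
Then $0\le f\le1$, we have $f\geq1-\epsilon$ on $S$, and the average of $f$ over $W$ is less than $\epsilon$.

Let $\pi$ be the regular representation of $G$, and let $\xi$ be the normalized characteristic function of $O\Phi$. Then $\|\xi\pi(g)-\xi\|^2=2-2f(g)$. Lemma \ref{compare}, applied to the box $G^n$ with base point $(1,\dots,1)$, gives
\[
1-(1-\epsilon)\Prob(w\in S)\geq1-\E f(w)\geq\kappa(1-\epsilon).
\]
Letting $\epsilon\to0$, we get $\Prob(w\in S)\le1-\kappa$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
If $w(G)$ is virtually-$\C$, we can take $X=w(G)$.

Conversely, put $\kappa=3/2^n$ and suppose that $X=\bigcup_ig_iG_i$, where $G_i\in\C$ and $\Prob(w\in X)>1-\kappa$. This inequality persists for a suitable finite subunion. Apply Lemma \ref{boxes} to each of these finitely many cosets, with $\epsilon$ sufficiently small, and intersect the resulting open subgroups. We obtain an open normal subgroup $U$ and $U$-boxes $\Omega_1,\dots,\Omega_r$, of total measure greater than $1-\kappa$, such that each $w(\Omega_j)$ lies in a single coset $g_iG_i$.

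The subgroup $D_j=D_w(\Omega_j)$ is then contained in $G_i$, so $D_j\in\C$. It is normal in $U$, so it has only finitely many conjugates in $G$, all normal in $U$. Let $N$ be the product of all conjugates of $D_1,\dots,D_r$. Then $N$ is a normal $\C$-subgroup of $G$ contained in $w(G)$. Modulo $N$, the word $w$ is constant on each $\Omega_j$. Lemma \ref{atoms}, applied to $G/N$, shows that $w(G)/N$ is finite, as required.

To see that the bound is sharp, let $G=\mathbb Z_3\rtimes C_2$, where $C_2$ inverts the group $\mathbb Z_3$ of $3$-adic integers. Let $w=[x_1,\dots,x_n]$ and let $\C$ be the class of finite groups. The value of $w$ is trivial if $x_1,x_2\in\mathbb Z_3$, and also if $x_j\in\mathbb Z_3$ for some $j\geq3$. Hence $\Prob(w=1)\geq1-\frac34\cdot2^{2-n}=1-3/2^n$. However, $w(G)=\mathbb Z_3$ is infinite.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{gap}.}
Part (1) follows from Proposition \ref{spectral} and Lemma \ref{onebox}, applied to the box $G^n$. In part (2), Lemma \ref{boxes} provides a $U$-box which $w$ maps into $gV$. By \cite[Corollary 2.6]{DMS-cosets}, if $U$ is a normal subgroup and a multilinear commutator $w$ maps $a_1U\times\dots\times a_nU$ into $gV$, then $w(U)\le V$.\qed

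\begin{remark}
The equivalence in Theorem \ref{main} also holds, with $2^{1-n-q}$ in place of $3/2^n$, for the words obtained from a multilinear commutator by squaring $q$ of its variables. By Lemma \ref{step}, it is enough to check that $x^2$ has gap $1/2$ on every box $aU$. Here $\Delta=h^ah$. By Schur orthogonality, $\E\,\theta(h^a)\theta(h)=0$ unless $\theta(h^a)=R^{-1}\overline{\theta(h)}R$ for some unitary $R$ and all $h\in U$. In that case the expectation is $d^{-1}R^{-1}R^{\mathsf T}$, where $d$ is the degree of $\theta$. This has norm at most $1/2$ if $d\ge2$, while if $d=1$ then $\theta$ is trivial on $D$.
\end{remark}

\section{Other words}\label{sec:other}

Let $\F$ be the field of order $4$ and let $\Lambda=\F_2[[t]]$. For $k\geq1$, let $A_k$ be the additive group of $\Lambda/t^k\Lambda$, and let $e_k$ be the image of $t^{k-1}$ in $A_k$.

Let $N_k$ be the group with generators $u_a(\lambda)$ and $z(\lambda)$, for $a\in A_k$ and $\lambda\in\F$, subject to the following relations. The maps $u_a$ and $z$ are homomorphisms from the additive group of $\F$, each $z(\lambda)$ is central, and
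\[
[u_a(\lambda),u_b(\nu)]=\begin{cases}z(\lambda\nu)&\text{if }a+b=e_k,\\1&\text{otherwise.}\end{cases}
\]
As the characteristic is $2$, the relations for $(a,b)$ and for $(b,a)$ agree. Thus $N_k$ is the central product of $2^{k-1}$ copies of the unitriangular group $UT_3(\F)$, one for each pair $\{a,a+e_k\}$. The subgroup $Z_k=z(\F)$ has order $4$.

Every $m\in N_k$ is congruent modulo $Z_k$ to $\prod_au_a(m_a)$, for uniquely determined $m_a\in\F$, and
\[
[m',m]=z\Bigl(\sum_{a\in A_k}m'_a\,m_{a+e_k}\Bigr).
\]
The abelian group $A_k\times\F^*$ acts on $N_k$, with $(c,\omega)$ acting by
\[
u_a(\lambda)\mapsto u_{a+c}(\omega\lambda),\qquad z(\lambda)\mapsto z(\omega^2\lambda).
\]
Indeed, these maps preserve the relations. Put $G_k=N_k\rtimes(A_k\times\F^*)$.

\begin{lemma}\label{cancel}
Let $m\in N_k$, and let $y\in G_k$ have image $(c,\omega)$ in $A_k\times\F^*$. Then $[m,y,m]=1$ if $c\neq e_k$, and $[m,y,m]=z(\omega\sum_am_a^2)$ if $c=e_k$.
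\end{lemma}

\begin{proof}
Since $N_k$ has class $2$ and $(m^y)_a=\omega m_{a+c}$, we have
\[
[m,y,m]=[m^y,m]=z\Bigl(\omega\sum_{a\in A_k}m_{a+c}\,m_{a+e_k}\Bigr).
\]
This gives the formula for $c=e_k$. If $c\neq e_k$, then $a\mapsto a+c+e_k$ is a fixed-point-free involution of $A_k$ which interchanges the two factors of each summand. So the summands cancel in pairs.
\end{proof}

\noindent{\bf Proof of Theorem \ref{counter}.}
Let $x,y\in G_k$. Then $m=[x,y]$ lies in $N_k$ and $v(x,y)=[m,y,m]$. By Lemma \ref{cancel}, this value lies in $Z_k$, and it is trivial unless the $A_k$-component of $y$ is $e_k$. Hence $\Prob(v=1)\geq1-2^{-k}$. On the other hand, if $\omega\in\F^*$ and $\omega\neq1$, then $[u_0(1),(e_k,\omega)]=u_0(1)u_{e_k}(\omega)$. Therefore
\begin{equation}\label{nontrivial}
v\bigl(u_0(1),(e_k,\omega)\bigr)=z(\omega+\omega^3)=z(\omega^2)\neq1.
\end{equation}
This proves (1).

Let $G$ be the closed subgroup of $\prod_{k\geq1}G_k$ consisting of the sequences whose $A_k$-components are the images of a single element $c\in\Lambda$. It is a soluble profinite group of derived length at most $3$. We regard $N_k$ as the subgroup of $G$ supported in the $k$th coordinate.

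An element $c\in\Lambda$ has image $e_k$ in $A_k$ exactly when its lowest term is $t^{k-1}$. This happens for at most one $k$. Hence every $v$-value of $G$ lies in the countable set $\bigcup_kZ_k$.

Let $U$ be an open subgroup of $G$. For all large $k$, it contains every element of $G$ whose first $k-1$ coordinates are trivial. In particular it contains $x=u_0(1)\in N_k$, and an element $y$ with $c=t^{k-1}$ whose $k$th coordinate is $(e_k,\omega)$. By \eqref{nontrivial}, $v(U)$ meets $Z_k$ non-trivially for all large $k$. So $v(U)$ is an infinite subgroup of the elementary abelian group $\prod_kZ_k$, and it is not finitely generated.\qed

\medskip
In the next two remarks, $\delta_j$ is the $j$th derived word, in $2^j$ variables.

\begin{remark}
There are finitely generated counterexamples as well. Let $\Theta$ be the procyclic group of units of $\Lambda$ generated by $1+t$. It fixes each $e_k$, so it acts on $N_k$ by multiplying the subscripts $a$. The Frobenius map of $\F$ acts on $N_k$ by squaring the arguments $\lambda$. In this way the finitely generated metabelian group $Q=(\Lambda\rtimes\Theta)\times S_3$, where $S_3=\F^*\rtimes C_2$, acts on every $N_k$. Let $H$ be the subgroup of $(\prod_kN_k)\rtimes Q$ generated by $Q$ and $u=(u_0(1))_{k\geq1}$. Consider the word
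\[
v_1=[\delta_2(x_1,\dots,x_4),\,[x_5,x_6],\,\delta_2(x_1,\dots,x_4)].
\]
The $\delta_2$-values of $H$ lie in $\prod_kN_k$, and $Q'\le\Lambda\times\F^*$. By Lemma \ref{cancel}, all $v_1$-values of $H$ lie in $\bigcup_kZ_k$. The element $u$ is a $\delta_2$-value in $\langle u,S_3\rangle\cong S_4$, and $t^{k-1}$ is a commutator in $Q$ for $k\geq2$. So $z(1)\in Z_k$ is a $v_1$-value for every $k\ge2$, and $v_1(H)$ is infinite.
\end{remark}

\begin{remark}
The failure is not confined to the class of finite groups. Let $M_k$ be the base group of the regular wreath product $\mathrm{Alt}(5)\wr G_k$, and let $\tilde G=(\prod_kM_k)\rtimes G$, with $G$ as above. Consider the word $(v\delta_3)^{30}$, where $v$ and $\delta_3$ have disjoint variables. Since $\delta_3(G)=1$ and $M_k$ has exponent $30$, all its values in $\tilde G$ lie in $\bigcup_kM_k$.

Take a $v$-value $1\neq z\in Z_k$ and an involution $m$ in one simple factor of $M_k$. Every element of $\mathrm{Alt}(5)$ is a commutator, so $m$ is a $\delta_3$-value. Moreover $(zm)^{30}=m^zm\neq1$. As $M_k$ is a minimal normal subgroup, the verbal subgroup is $\prod_kM_k$. It is not virtually prosoluble and has infinite rank.

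For torsion groups, replace $\mathrm{Alt}(5)$ in $M_k$ by the cyclic group whose order is the $k$th odd prime, and use the word $[v(x_1,x_2),v(x_3,x_4)]$. Its values lie in the countable set $\bigcup_{k,l}M_kM_l$. They include $[z,z^m]=[z,m]^2$ for $z$ as above and all $m\in M_k$. So the verbal subgroup is an abelian profinite group involving infinitely many primes, and it is not virtually torsion.
\end{remark}

\section{Uncountable coverings}\label{sec:uncountable}

We use two standard facts from set theory. First, under Martin's Axiom a non-empty compact Hausdorff space with the countable chain condition is not a union of fewer than $2^{\aleph_0}$ nowhere dense sets \cite[Chapter II]{kunen}. Second, in the iterated Sacks model $2^{\aleph_0}=\aleph_2$, and there is a family of $\aleph_1$ products $\prod_kS_k$, with $S_k\subseteq\mathbb N$ and $|S_k|\le2^k$, which covers $\mathbb N^{\mathbb N}$ \cite[Chapter 7]{BJ}.

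\begin{proposition}
Let $w$ be a multilinear commutator in $n\geq2$ variables.
\begin{enumerate}
\item Assume Martin's Axiom, and let $\C$ be as in Theorem \ref{main}. If the $w$-values of a compact group $G$ are covered by fewer than $2^{\aleph_0}$ cosets of $\C$-subgroups, then $w(G)$ is virtually-$\C$.
\item In the Sacks model this conclusion fails for some profinite group $G$ and some class $\C$ that is also closed under quotients.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $Y_i\subseteq G^n$ be the preimages of the covering cosets, and let $\Omega$ be the union of all boxes that are contained in some $Y_i$. Then $\Omega$ is open, and $\mu(Y_i\setminus\Omega)=0$ for all $i$ by Lemma \ref{boxes}. Suppose that $\mu(\Omega)<1$. The support of the restriction of $\mu$ to $G^n\setminus\Omega$ is a non-empty compact space with the countable chain condition. Each $Y_i$ meets it in a closed null set, which is nowhere dense in it. This contradicts Martin's Axiom. So $\mu(\Omega)=1$. By regularity, finitely many of the boxes already cover a set of measure greater than $1-3/2^n$, and Theorem \ref{main} applies.

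(2) Let $p_k$ be the $k$th prime and choose a finite $p_k$-group $P_k$ with $w(P_k)\neq1$. Let $b_k$ be the order of the free group of rank $2^k$ in the variety generated by $P_k$; it is finite. Let $\C$ consist of the groups $\prod_kQ_k$, where $Q_k$ is a finite $p_k$-group and $|Q_k|\le b_k^C$ for some $C$ independent of $k$. This class has the required closure properties.

Put $G=\prod_kP_k^{kb_k}$. Any $2^k$ elements of the $k$th factor generate a subgroup of order at most $b_k$. So $G$ is a union of $\aleph_1<2^{\aleph_0}$ subgroups in $\C$. However, for all large $k$, a given open subgroup of $w(G)$ has a Sylow $p_k$-subgroup of order at least $2^{kb_k}\geq b_k^k$. Hence $w(G)$ is not virtually-$\C$.
\end{proof}

\end{document}
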